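\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf P}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Fp}{\mathbf F_p}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\rH}{\mathrm H}
\newcommand{\rT}{\mathrm T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fppf}{\mathrm{fppf}}
\newcommand{\bPic}{\mathbf{Pic}}
\DeclareMathOperator{\Pic}{Pic}
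\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\begin{document}
\title[Flat Lefschetz theorems for sufficiently ample divisors]{Lefschetz theorems in flat cohomology\\ for all sufficiently ample divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a projective syntomic scheme over a ring, and let $G$ be a commutative finite locally free group scheme over $Y$. We show that every sufficiently ample relative divisor in $Y$ satisfies the Lefschetz theorem for fppf cohomology with coefficients in $G$. When $G$ comes from the base ring, the ampleness bound is explicit and independent of $G$ and of the characteristic, and we also treat non-commutative $G$.
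\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}

In characteristic $p$, restriction from a smooth projective surface to an ample curve need not be injective on $\rH^1_\fppf(-,\alpha_p)$. A Lefschetz theorem for flat cohomology must therefore single out a class of divisors. Cotner and Zavyalov \cite[Thm.~1.1.1]{CZ} proved such a theorem for finite commutative group schemes over a ground field $k$ in two cases: complete intersections in $\PP^N_k$, and \emph{strongly ample} divisors in a projective syntomic $k$-scheme $Y$. Strong ampleness involves all derived exterior powers of the cotangent complex. Divisors of large degree are strongly ample if, for instance, $Y$ has isolated singularities, and the case of a general $Y$ was left open in \cite[Rmk.~2.3.6]{CZ}.

It turns out that $Y$ may have no strongly ample divisor at all (Example~\ref{ex:snc}). We show that the Lefschetz theorem nevertheless holds for all sufficiently ample divisors on every $Y$. In addition, the ground field can be replaced by any ring, and the group scheme may vary along $Y$. The following notation is used throughout.

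\begin{setup}\label{setup}
Let $A$ be a ring. Let $Y\subset\PP^N_A$ be a closed subscheme, syntomic over $A$, with fibers of pure dimension $n$ and with normal bundle $\cN$. Put $c=N-n$. Fix an integer $b\geq0$ for which there is an exact sequence
\[
\cP_{n-1}\to\dots\to\cP_0\to\cN\to0
\]
in which each $\cP_j$ is a finite direct sum of line bundles $\cO_Y(a)$ with $a\geq-b$. Such a $b$ always exists.

Let $t\geq 0$ and $0\leq d<n$ be integers. A closed subscheme $X\subset Y$ is a \emph{$t$-ample complete intersection of dimension $d$} if its non-empty fibers over $A$ have dimension $d$, and it is the zero scheme of $r=n-d$ sections $f_i\in\rH^0(Y,\cM_i)$ of line bundles such that every $\cM_i(-t)$ is ample.
\end{setup}

For example, if $\mathcal L$ is ample and $t$ is given, then for $m\gg0$ every relative Cartier divisor defined by a section of $\mathcal L^m$ is $t$-ample.

\begin{thm}\label{thm:intro-1}(Theorem~\ref{thm:main})
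Let $G$ be a commutative finite locally free $Y$-group scheme. There is an integer $t(G)\geq0$, equal to $0$ if $G$ is pulled back from $A$, such that
\[
\cone\bigl(\RG_\fppf(Y,G)\to\RG_\fppf(X,G)\bigr)\in D^{\geq d}(\Z)
\]
for every $(cb+t(G))$-ample complete intersection $X\subset Y$ of dimension $d$.
\end{thm}

The integer $t(G)$ is given in Definition~\ref{defn:tG}. If $Y$ is $\PP^N_A$ or a global complete intersection in it, one can take $b=0$; this recovers the first case of \cite[Thm.~1.1.1]{CZ}. We sharpen the second case separately, by showing that only the zeroth and first exterior powers matter (Theorem~\ref{thm:weight-one}). Since Hilbert schemes over $\Z$ are noetherian, over a field the bound $cb$ can be chosen in terms of $N$ and the Hilbert polynomial of $Y$ alone.

\begin{rmk}
Ampleness of $X$ is not enough in Theorem~\ref{thm:intro-1}, by \cite[Ex.~3.3.6]{CZ}. The bound must depend on $G$ when $G$ varies along $Y$ (Example~\ref{ex:G}), and ``syntomic'' cannot be weakened to ``Cohen--Macaulay'' (Example~\ref{ex:CM}). We do not claim that the constant $cb$ is optimal.
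\end{rmk}

Our second result concerns non-commutative groups. It answers \cite[Question~1.1.3]{CZ}, with $cb$-ampleness as the positivity condition. Write $BG(W)$ for the groupoid of $G$-torsors on $W$.

\begin{thm}\label{thm:intro-2}(Theorem~\ref{thm:noncomm})
Let $X\subset Y$ be a $cb$-ample complete intersection of dimension $d$, and let $G$ be any finite locally free $A$-group scheme. Then $BG(Y)\to BG(X)$ is fully faithful if $d\geq1$ and an equivalence if $d\geq2$.
\end{thm}

\begin{rmk}
For smooth $X$ and $Y$ over an algebraically closed field, results of this kind are due to Biswas--Holla \cite{BH} and, with effective bounds involving $p$, to Langer \cite[\S10]{Lan}. See \cite{LT} for perfect fields, \cite{AnM} for smooth families, and \cite{BKP} for surjectivity on Nori's fundamental group scheme when $Y$ is normal.
\end{rmk}

We have not been able to treat groups that are non-commutative and also vary along $Y$.

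\begin{question}
Let $G$ be any finite locally free $Y$-group scheme, and let $n\geq3$. Is $BG(Y)\to BG(X)$ an equivalence for every sufficiently ample relative divisor $X$?
\end{question}

As an application, we extend \cite[Thm.~1.1.6]{CZ} to all sufficiently ample divisors, and we obtain a statement for Brauer groups that includes the $p$-torsion.

\begin{thm}\label{thm:intro-3}(Section~\ref{sec:pic})
Let $A=k$ be a field, and let $X\subset Y$ be a $cb$-ample complete intersection of dimension $d$. If $d\geq2$, then $\bPic^\tau_{Y/k}\to\bPic^\tau_{X/k}$ is an isomorphism. If $d\geq3$, then so are $\bPic_{Y/k}\to\bPic_{X/k}$ and $\rH^2(Y,\Gm)_{\mathrm{tors}}\to\rH^2(X,\Gm)_{\mathrm{tors}}$.
\end{thm}

A group scheme over $Y$ need not be built from $\mu_p$, $\alpha_p$ and \'etale groups, so the d\'evissage of \cite{CZ} is not available for Theorem~\ref{thm:intro-1}. Instead, over a perfect base, we show that Frobenius and Verschiebung are both injective on the low-degree cohomology of the pair $(Y,X)$. Their composite is $p$, so the $p$-primary part of this cohomology vanishes. For Frobenius we use descent along the preimage of $Y$ under the Frobenius of $\PP^N$, which is both a flat cover and a nilpotent thickening of $Y$. The same descent proves Theorem~\ref{thm:intro-2}. Verschiebung is reduced to vector bundles by Cartier duality. No prismatic or crystalline cohomology is needed.

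The local counterpart of Theorem~\ref{thm:intro-1} is the purity theorem of \v Cesnavi\v cius--Scholze \cite{CS}. We do not use it, and it does not apply at the vertex of the cone over a general $Y$. Several of our steps have precedents. Deducing vanishing theorems from the Frobenius splitting of $\PP^N$ follows Arapura \cite[\S8]{Ara}. The filtration on the self-product of Frobenius and the Frobenius kernels of a smooth resolution are used, for smooth schemes, by Bragg--Olsson \cite[\S2]{BO2}. Separating multiplication by $p$ into a height one part and a coherent part is similar in spirit to the d\'evissage of Gardner--Madapusi \cite{GM}.

\subsection{Terminology}

Cohomology of group schemes is fppf cohomology. For a morphism $Z\to W$, we write $\RG(W,Z;G)$ for the fiber of $\RG(W,G)\to\RG(Z,G)$. A map in $D(\Z)$ is a \emph{$d$-equivalence} if its cone lies in $D^{\geq d}$, that is, if its fiber lies in $D^{\geq d+1}$. Such maps are injective on $\rH^i$ for $i\leq d$, and they are stable under composition and homotopy limits.

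Setup~\ref{setup} is stable under base change in $A$. Since the $\cM_i$ are ample, the non-empty fibers of $X_j=V(f_1,\dots,f_j)$ have dimension $n-j$. Hence $X_j$ is syntomic over $A$, and $f_1,\dots,f_j$ is a regular sequence along it \cite[IV, 11.3.8]{EGA}. We write $\cJ$ for the ideal of $X$ in $Y$.

If $S$ is a smooth affine commutative $Y$-group, its fppf and \'etale cohomology agree \cite[Thm.~11.7]{Gro}. So for a square-zero thickening $Z\subset W$ of $Y$-schemes with ideal $\cK$, we have
\begin{equation}\label{eq:def}
\RG(W,Z;S)\simeq\RG(Z,\Lie S\otimes\cK).
\end{equation}
A commutative finite locally free group $G$, with Cartier dual $G^\vee$, has the \emph{B\'egueri resolution}
\[
0\to G\to S^0(G)\to S^1(G)\to0
\]
by smooth affine commutative groups. Its formation commutes with base change \cite[2.2.1]{Beg}.

In characteristic $p$, we write $F_W$ (or $F$) for the absolute Frobenius of $W$, we put $G^{(p)}=F^*G$, and we write $\cI^{[p]}$ for the ideal generated by the $p$-th powers of the sections of an ideal $\cI$.

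\section{Bounded vector bundles and Frobenius thickenings}

This section contains all the coherent cohomology that we need. Its main result is Theorem~\ref{thm:vanishing}, a Kodaira-type vanishing theorem with the bound $cb$.

\subsection{Bounded vector bundles}

\begin{defn}
Let $e\geq0$ be an integer and let $t\in\Q$.
\begin{enumerate}
\item A vector bundle $\cE$ on $Y$ has \emph{type $e$} if $\cE^\vee$ has a resolution $\dots\to\cP_1\to\cP_0\to\cE^\vee\to0$ by finite sums of line bundles $\cO_Y(a)$, with $a\geq-e$ for all summands of $\cP_0,\dots,\cP_{n-1}$.
\item A vector bundle $\cV$ on $Y$ is \emph{$t$-bounded} if $\rH^i(Y_k,\cV\otimes\cM^{-1})=0$ for all $i<n$, all geometric points $\Spec k\to\Spec A$, and all line bundles $\cM$ on $Y_k$ for which the $\Q$-line bundle $\cM(-t)$ is ample.
\end{enumerate}
\end{defn}

Every vector bundle is a quotient of a finite sum of line bundles $\cO_Y(a)$, and the kernel is again a vector bundle. So every vector bundle has some type, and partial resolutions can be continued. In particular $\cN^\vee$ has type $b$. The bundle $\Omega^1_{\PP^N/A}|_Y$ has type $0$ by the Euler sequence, and bundles pulled back from $A$ also have type $0$. Extensions of $t$-bounded bundles are $t$-bounded.

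In characteristic $p$, let $\rT^j\cE$ be the degree $j$ part of the quotient of $\Sym\cE$ by the $p$-th powers of the local sections of $\cE$. This is a vector bundle, and it vanishes for $j>(p-1)\operatorname{rk}\cE$.

\begin{lemma}\label{lem:type}
Let $\cE$ and $\cE'$ have types $e$ and $e'$.
\begin{enumerate}
\item The bundle $\cE\otimes\cE'$ has type $e+e'$.
\item If $\cV$ is $t$-bounded, then $\cV\otimes\cE$ is $(t+e)$-bounded.
\item If $A$ is an $\Fp$-algebra, then $F^*\cE$ has type $pe$ and $\rT^j\cE$ has type $je$.
\end{enumerate}
\end{lemma}
\begin{proof}
The dual $\cE\to\cE^\bullet$ of the given resolution is a homotopy equivalence over every affine open. So it remains a resolution after tensor products and pullbacks. This gives (1) and the claim about $F^*\cE$. The bundles $\cV\otimes\cE^m$ are $(t+e)$-bounded for $m<n$, so the hypercohomology spectral sequence gives (2).

Let $\cK^\bullet$ be the cosimplicial bundle attached to $\cE^\bullet$ by the Dold--Kan correspondence. Each $\cK^m$ is a finite sum of copies of $\cE^0,\dots,\cE^m$. A functor applied termwise preserves cosimplicial homotopies, so $\rT^j\cE\to\rT^j\cK^\bullet$ is locally a homotopy equivalence. Now $\rT^j(\bigoplus_i\cO_Y(a_i))$ is a sum of line bundles $\cO_Y(\sum m_ia_i)$ with $m_i\geq0$ and $\sum m_i=j$. Hence the dual of the complex $\rT^j\cK^\bullet$ shows that $\rT^j\cE$ has type $je$.
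\end{proof}

By a \emph{monomial} we mean a line bundle $\bigotimes_i\cM_i^{m_i}$ with all $m_i\geq0$ and some $m_i>0$.

\begin{lemma}\label{lem:koszul}
Let $X$ be a $t$-ample complete intersection of dimension $d$, and let $\cV$ be $t$-bounded. For every $A$-module $\fa$ and every monomial $\cM$, we have
\[
\RG(Y,\cV\otimes\cJ\otimes_A\fa)\in D^{\geq d+1},\qquad \RG(X,\cV\otimes\cM^{-1})\in D^{\geq d}.
\]
\end{lemma}
\begin{proof}
Since $t\geq0$, the bundle $\cM(-t)$ is ample. Thus $\RG(Y,\cV\otimes\cM^{-1})$ is a perfect complex whose geometric fibers are concentrated in degree $n$, so it is a projective $A$-module placed in degree $n$. Now use the Koszul resolutions of the $A$-flat sheaves $\cJ$ and $\cM^{-1}|_X$. They have lengths $r-1$ and $r$, and their terms are sums of inverses of monomials.
\end{proof}

\subsection{Frobenius thickenings}\label{sec:thick}

In this subsection $A$ is a perfect $\Fp$-algebra, so the absolute Frobenius $\Phi$ of $\PP^N_A$ is finite locally free. Let $Y'_0=\Phi^{-1}(Y)$, and let $Y'_\bullet$ be the \v Cech nerve of the finite flat cover $\Phi\colon Y'_0\to Y$. We view $Y'_m$ as a $Y$-scheme through this cover.

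The inclusion $Y\subset Y'_0$ and the diagonal give closed immersions $Y\subset Y'_m$, compatible with the simplicial structure. The composite $Y\to Y'_m\to Y$ is $F_Y$. Given $X$ as in Setup~\ref{setup}, put
\[
X'_m=X\times_YY'_m,\qquad X^{[p]}=V(\cJ^{[p]})=Y\cap X'_m,\qquad Z_m=Y\cup X'_m\subset Y'_m,
\]
where the intersection and the union are scheme-theoretic. Then
\begin{equation}\label{eq:milnor}
\cO_{Z_m}=\cO_Y\times_{\cO_{X^{[p]}}}\cO_{X'_m}.
\end{equation}

\begin{lemma}\label{lem:thick}
Each of the following immersions is a finite composite of square-zero thickenings, with ideals as indicated:
\begin{enumerate}
\item $Y\subset Y'_m$, with ideals that are vector bundles $\cE$ of type $(p-1)cb$ on the closed subscheme $Y$;
\item $Z_m\subset Y'_m$, with ideals $\cE\otimes\cJ^{[p]}$, for $\cE$ as in (1);
\item $X\subset X^{[p]}$, with ideals that are finite sums of sheaves $\cM^{-1}|_X$, for monomials $\cM$.
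\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cI$ be an ideal locally generated by a regular sequence $x_1,\dots,x_s$. Then the natural surjection from $\rT^j(\cI/\cI^2)$ to the $j$-th $\cI$-adic graded piece of $\cO/\cI^{[p]}$ is an isomorphism. Indeed, this is clear for the ideal $(x_1,\dots,x_s)$ of $\Fp[x_1,\dots,x_s]$, and $\cO$ is Tor-independent from $\Fp$ over this ring. Taking $\cI=\cJ$ gives (3). Taking the ideal of $Y$ in $\PP^N_A$ gives a filtration of $\cO_{Y'_0}$ with graded pieces $\rT^j\cN^\vee$ for $j\leq(p-1)c$.

Over a standard chart $\Spec A[x]$, the $(m+1)$-fold self-product of $\Phi$ has coordinate ring $A[x][y_1,\dots,y_{mN}]/(y_1^p,\dots,y_{mN}^p)$, and the $y_i$ generate the ideal of the diagonal. So the powers of this ideal have graded pieces $\rT^i((\Omega^1_{\PP^N/A})^{\oplus m})$. These are flat over the target of $\Phi$, so the filtration can be base changed to $Y$. Refining it by the previous filtration, we get ideals $\fa_0\supset\fa_1\supset\dots\supset\fa_w=0$ of $\cO_{Y'_m}$, where $\fa_0$ is the ideal of $Y$, with successive quotients of the form
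\[
\cE=\rT^i\bigl((\Omega^1_{\PP^N/A})^{\oplus m}\bigr)|_Y\otimes\rT^j\cN^\vee,\qquad j\leq(p-1)c.
\]
Now (1) follows from Lemma~\ref{lem:type}.

Viewed as an $\cO_Y$-module through the cover $Y'_m\to Y$, such a quotient is $F_*\cE$. It is Tor-independent from $\cO_X$, because $f_1^p,\dots,f_r^p$ is a regular sequence. Hence all $\fa_l$ and all $\cO_{Y'_m}/\fa_l$ are Tor-independent from $\cO_X$. It follows that the ideal $\fa_0\cap\cJ\cO_{Y'_m}$ of $Z_m$ equals $\cJ\fa_0$, and that $\cJ\fa_l/\cJ\fa_{l+1}=\cJ\cdot(\fa_l/\fa_{l+1})=\cE\otimes\cJ^{[p]}$. This proves (2).
\end{proof}

\subsection{A uniform vanishing theorem}

Over an algebraically closed field $k$, we call a vector bundle \emph{essentially finite} if it has the form $P\times^GU$, where $G$ is a finite $k$-group scheme, $P$ is a $G$-torsor, and $U$ is a finite-dimensional representation of $G$. The ring $A$ is again arbitrary.

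\begin{thm}\label{thm:vanishing}
A vector bundle $\cV$ on $Y$ that is essentially finite on every geometric fiber is $cb$-bounded. Consequently, every vector bundle of type $e$ is $(cb+e)$-bounded.
\end{thm}
\begin{proof}
The second claim follows from the first, for $\cV=\cO_Y$, and Lemma~\ref{lem:type}(2). For the first, we may assume that $A=k$ is algebraically closed. Within this proof, we test boundedness only on line bundles defined over $k$; Lemma~\ref{lem:type}(2) holds in this sense too. If $k$ has characteristic $0$, we spread out $Y$, the resolution of $\cN$, the torsor, the representation and $\cM$ over a finitely generated ring. By semicontinuity, we may then assume that $k$ has characteristic $p>0$.

Every vector bundle $\cE$ is $t$-bounded for some $t$. Indeed, $\rH^i(Y,\cE\otimes\cM^{-1})$ is dual to $\rH^{n-i}(Y,\omega_Y\otimes\cE^\vee\otimes\cM)$. By Fujita's theorem \cite{Fuj}, there is a $t$ such that this group vanishes for $i<n$ whenever $\cM(-t)$ is nef.

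\emph{Claim.} If $F^*\cE$ is $(cb+s)$-bounded, then $\cE$ is $(cb+s/p)$-bounded.

The map $\cO_{\PP^N}\to\Phi_*\cO_{\PP^N}$ splits, so $\rH^i(Y,\cE\otimes\cM^{-1})$ is a direct summand of the cohomology of the pullback of $\cE\otimes\cM^{-1}$ to $Y'_0$. By Lemma~\ref{lem:thick}(1), this pullback has a filtration with graded pieces $F^*\cE\otimes\cE'\otimes\cM^{-p}$, where $\cE'$ has type $(p-1)cb$. The bundle $F^*\cE\otimes\cE'$ is $(pcb+s)$-bounded by Lemma~\ref{lem:type}(2), and the Claim follows.

Write $\cV=P\times^GU$. Then $(F^m)^*\cV=P\times^GU^{(p^m)}$, where $G$ acts through the relative Frobenius $G\to G^{(p^m)}$. For $m\gg0$, this action factors through the finite group $\pi_0(G)$. So $(F^m)^*\cV$ is an iterated extension of the finitely many bundles attached to the irreducible representations of $\pi_0(G)$. Hence there is a single $s$ such that $(F^m)^*\cV$ is $(cb+s)$-bounded for all $m\gg0$. By the Claim, $\cV$ is $(cb+s/p^m)$-bounded for all $m\gg0$. Since ampleness is an open condition, $\cV$ is $cb$-bounded.
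\end{proof}

\section{Lefschetz theorems for flat cohomology}

\subsection{Frobenius and Verschiebung}

In this subsection $A$ is an $\Fp$-algebra, and $X\subset Y$ is a $t$-ample complete intersection of dimension $d$.

Let $S$ be a smooth affine commutative $Y$-group. Pullback along $F_Y$ is the identity on the \'etale site of $Y$. It sends a section $s\colon U\to S$ to $s\circ F_U$, which corresponds to the section $F_{S/Y}\circ s$ of $S^{(p)}$. The same holds on $X$. So the relative Frobenius $F_{S/Y}$ acts on the cohomology of $(Y,X)$ as the composite
\begin{equation}\label{eq:frob}
\RG(Y,X;S)\xrightarrow{F_Y^*}\RG(Y,X^{[p]};S^{(p)})\longrightarrow\RG(Y,X;S^{(p)}).
\end{equation}
This description is functorial in $S$. By the B\'egueri resolution, it also applies to commutative finite locally free groups.

\begin{lemma}\label{lem:F}
Suppose that $A$ is perfect, that $t\geq cb$, and that $F^*\Lie S$ is $t$-bounded. Then both maps in \eqref{eq:frob} are $d$-equivalences.
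\end{lemma}
\begin{proof}
The fiber of the second map is $\RG(X^{[p]},X;S^{(p)})[-1]$. It lies in $D^{\geq d+1}$ by \eqref{eq:def} and Lemmas~\ref{lem:thick}(3) and~\ref{lem:koszul}.

By fppf descent, the first map is the limit over $[m]\in\Delta$ of the restriction maps
\begin{equation}\label{eq:level}
\RG(Y'_m,X'_m;S)\to\RG(Y,X^{[p]};S^{(p)}).
\end{equation}
On the \'etale site of $Z_m$ there is an exact sequence
\[
0\to S_{Z_m}\to S^{(p)}_Y\oplus S_{X'_m}\to S^{(p)}_{X^{[p]}}\to0.
\]
Left exactness follows from \eqref{eq:milnor} because $S$ is affine, and surjectivity follows from smoothness. So the fiber of \eqref{eq:level} is $\RG(Y'_m,Z_m;S)$. By \eqref{eq:def} and Lemma~\ref{lem:thick}(2), this is an iterated extension of complexes
\[
\RG(Y,F^*\Lie S\otimes\cE\otimes\cJ^{[p]})
\]
with $\cE$ of type $(p-1)cb$. The bundle $F^*\Lie S\otimes\cE$ is $pt$-bounded, since $t+(p-1)cb\leq pt$. Moreover, $X^{[p]}$ is a $pt$-ample complete intersection. So these complexes lie in $D^{\geq d+1}$ by Lemma~\ref{lem:koszul}.
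\end{proof}

For a commutative finite locally free $G$, the Verschiebung $V\colon G^{(p)}\to G$ is Cartier dual to the relative Frobenius of $G^\vee$, and $V\circ F_{G/Y}=p$ \cite[Exp.~VII$_{\mathrm A}$, 4.3]{SGA3}.

\begin{lemma}\label{lem:V}
Let $G$ be a commutative finite locally free $Y$-group, and put $\omega_j=(\Lie S^j(G^\vee))^\vee$. If $\omega_j$ and $F^*\omega_j$ are $t$-bounded for $j=0,1$, then $V\colon\RG(Y,X;G^{(p)})\to\RG(Y,X;G)$ is a $d$-equivalence.
\end{lemma}
\begin{proof}
The relative Frobenius of the smooth group $S^j(G^\vee)$ is finite and faithfully flat. Its kernel $Q_j$ is finite locally free of height at most one, with Lie algebra $\omega_j^\vee$. The B\'egueri resolution therefore gives an isomorphism
\[
[G^\vee\to(G^\vee)^{(p)}]\simeq[Q_0\to Q_1]
\]
in the derived category of fppf sheaves, with both complexes in degrees $0$ and $1$. The sheaf $\mathcal Ext^1(Q,\Gm)$ vanishes for every commutative finite locally free $Q$ \cite[Exp.~VIII, Prop.~3.3.1]{SGA7}. So on two-term complexes of such groups, $\tau_{\leq0}\mathrm R\mathcal Hom(-,\Gm)$ is termwise Cartier duality. After a shift, we obtain
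\[
[G^{(p)}\xrightarrow{V}G]\simeq[Q_1^\vee\to Q_0^\vee],
\]
again in degrees $0$ and $1$. It now suffices to show that $\RG(Y,X;Q_j^\vee)\in D^{\geq d+1}$.

The coordinate ring of $Q_j^\vee$ is the restricted enveloping algebra $\Sym(\omega_j^\vee)/(x^p-x^{[p]})$ of $\Lie Q_j$ \cite[Exp.~VII$_{\mathrm A}$, \S7]{SGA3}. This yields the Artin--Milne resolution \cite[\S1]{AM} by vector groups
\[
0\to Q_j^\vee\to\omega_j\to F^*\omega_j\to0.
\]
We conclude by Lemma~\ref{lem:koszul}.
\end{proof}

\subsection{Commutative coefficients}

We return to an arbitrary ring $A$.

\begin{defn}\label{defn:tG}
Let $G$ be a commutative finite locally free $Y$-group. If $G$ is killed by a power of a prime $p$, put $t(G)=pe$, where $e\geq0$ is the least integer such that $\Lie S^j(G)$ and $(\Lie S^j(G^\vee))^\vee$ have type $e$ for $j=0,1$. In general, $t(G)$ is the maximum of these integers over the primary components of $G$.
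\end{defn}

If $G$ is pulled back from $A$, then so are these bundles, and $t(G)=0$. Two more lemmas are needed to pass from characteristic $p$ to a general base. The first is standard; compare \cite[Thm.~3.2.2]{CZ}.

\begin{lemma}\label{lem:etale}
Let $A$ be an algebraically closed field of characteristic different from $p$. Let $G$ be a commutative finite \'etale $Y$-group killed by a power of $p$, and let $X$ be a $0$-ample complete intersection of dimension $d$. Then $\RG(Y,X;G)\in D^{\geq d+1}$.
\end{lemma}
\begin{proof}
We may assume that $pG=0$. For $j<r$, the scheme $U_j=X_j\smallsetminus X_{j+1}$ is an affine local complete intersection of pure dimension $n-j$. So $G[n-j]$ is perverse on $U_j$, by \cite[Cor.~1.4]{Ill2} and because perversity is \'etale local. Artin vanishing \cite[\S4.1]{BBD} gives $\RG(X_j,X_{j+1};G)=\RG_c(U_j,G)\in D^{\geq n-j}$. Finally, $n-j\geq d+1$.
\end{proof}

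For a group scheme $S$ over a ring $R$, write $S(p^\nu R)=\ker(S(R)\to S(R/p^\nu))$.

\begin{lemma}\label{lem:padic}
Let $W$ be a noetherian scheme. Let $G$ be a commutative finite locally free $W$-group killed by $p^m$, with B\'egueri resolution $u\colon S^0\to S^1$. Consider the complexes of \'etale sheaves
\[
\cD_\nu(W)=[S^0(p^\nu\cO_W)\xrightarrow{u}S^1(p^\nu\cO_W)],\qquad\nu\geq0.
\]
For $\nu\gg0$, the restriction of $\cD_{\nu+m}(W)\to\cD_\nu(W)$ to $W\otimes\Fp$ is zero on cohomology sheaves.
\end{lemma}
\begin{proof}
Take $\nu\geq2$ such that $p^\nu\cO_W$ has no $p$-torsion. Let $R$ be the strict henselization of $W$ at a point of characteristic $p$, let $\widehat R$ be its $p$-adic completion, and let $S$ be $S^0$ or $S^1$. For $a\geq1$, there is an isomorphism of filtered groups
\[
S(p^aR)/S(p^{2a}R)\simeq\Lie S\otimes p^aR/p^{2a}R.
\]
So for $a\geq\nu$, multiplication by $p$ induces a bijection $S(p^aR)/S(p^{a+1}R)\to S(p^{a+1}R)/S(p^{a+2}R)$. The same holds for $\widehat R$. The filtration on $S(p^\nu R)$ is separated, so this group has no $p$-torsion. The filtration on $S(p^\nu\widehat R)$ is also complete, so $S(p^{\nu+m}\widehat R)=p^mS(p^\nu\widehat R)$. The first fact shows that $u$ is injective on $S^0(p^\nu R)$.

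Let $y\in S^1(p^{\nu+m}R)$, and write $y=p^my'$ with $y'\in S^1(p^\nu\widehat R)$. Since $p^mG=0$, there is a homomorphism $v\colon S^1\to S^0$ with $uv=p^m$. Thus $v(y')$ is an $\widehat R$-point of the finite $R$-scheme $u^{-1}(y)$, which is \'etale over $R[1/p]$. Elkik's approximation theorem \cite[Thm.~2 bis]{Elk}, for the noetherian henselian pair $(R,pR)$, gives an $R$-point congruent to $v(y')$ modulo $p^\nu$. Hence $y\in u(S^0(p^\nu R))$.
\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be a commutative finite locally free $Y$-group, and let $X\subset Y$ be a $(cb+t(G))$-ample complete intersection of dimension $d$. Then $\RG(Y,X;G)\in D^{\geq d+1}(\Z)$.
\end{thm}
\begin{proof}
We may assume that $G$ is killed by a power of a prime $p$. Put $t=cb+t(G)$ and $S^j=S^j(G)$. For an $A$-algebra $B$, put
\[
K(B)=\RG(Y_B,X_B;G).
\]
This is the \'etale cohomology of the pair with coefficients in $S^0\to S^1$, so $K$ commutes with filtered colimits. All our data, including the first $n$ terms of the resolutions that define $b$ and $t(G)$, descend to a finitely generated subring of $A$. So we may assume that $A$ is noetherian. We prove that $K(B)\in D^{\geq d+1}$ for more and more general $B$.

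\emph{Step 1: $B$ is a perfect $\Fp$-algebra.} By Lemma~\ref{lem:type}(3) and Theorem~\ref{thm:vanishing}, the bundles in Definition~\ref{defn:tG} and their Frobenius pullbacks are $t$-bounded. Lemma~\ref{lem:F}, applied to $S^0$ and $S^1$, shows that the relative Frobenius of $G$ induces a $d$-equivalence. So does $V$, by Lemma~\ref{lem:V}. Hence $p$ is injective on $\rH^i(K(B))$ for $i\leq d$. These groups are killed by a power of $p$, so they vanish.

\emph{Step 2: if $B'\to B$ is surjective and its kernel $\fa$ consists of nilpotent elements, then $K(B')\to K(B)$ is a $d$-equivalence.} By passage to the colimit and induction, we may assume that $\fa^2=0$. Since $X$ and $Y$ are flat over $A$, formula \eqref{eq:def} identifies the fiber of our map with the fiber of
\[
\RG(Y,\Lie S^0\otimes\cJ\otimes_A\fa)\to\RG(Y,\Lie S^1\otimes\cJ\otimes_A\fa).
\]
Both terms lie in $D^{\geq d+1}$ by Theorem~\ref{thm:vanishing} and Lemma~\ref{lem:koszul}.

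\emph{Step 3: $p$ is nilpotent in $B$.} By Step 2, it suffices to treat $A/p$-algebras. Let $0\leq i\leq d$, and assume inductively that $K(B)\in D^{\geq i}$ for all of them. The descent spectral sequence shows that $\rH^i(K(B))\to\rH^i(K(B'))$ is injective when $B'$ is a finite free $B$-algebra of positive rank. The same then holds for filtered colimits of such algebras. Choose a surjection $\Fp[x_\lambda]_{\lambda\in\Lambda}\to B$, and take
\[
B'=B\otimes_{\Fp[x_\lambda]}\Fp[x_\lambda^{1/p^\infty}].
\]
Frobenius is surjective on $B'$, so $B'_{\mathrm{red}}$ is perfect. Steps 1 and 2 give $\rH^i(K(B'))=0$. Hence $\rH^i(K(B))=0$.

\emph{Step 4: $B=A$.} Let $\cD_\nu$ be the fiber of $\cD_\nu(Y)\to\cD_\nu(X)$, viewed on the \'etale site of $Y$. Then $\RG(Y,\cD_\nu)$ is the fiber of $K(A)\to K(A/p^\nu)$. In particular, $\RG(Y,\cD_0)=K(A)$.

Let $\iota\colon Y\otimes\Fp\to Y$ be the inclusion, and let $j$ be the complementary open immersion. By Lemma~\ref{lem:padic}, the cohomology sheaves of the complexes $\iota^{-1}\cD_\nu$ form pro-zero systems. These complexes lie in degrees $[0,2]$, so a composite of three transition maps, each zero on cohomology sheaves, is zero. Thus $\iota^{-1}\cD_\nu\to\iota^{-1}\cD_0$ vanishes in the derived category for $\nu\gg0$.

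Let $\alpha\in\rH^i(K(A))$ with $i\leq d$. By Step 3, it lifts to $\rH^i(Y,\cD_\nu)$ for every $\nu$. So it maps to zero in $\rH^i(Y\otimes\Fp,\iota^{-1}\cD_0)$, and therefore comes from $\rH^i(Y,j_!j^{-1}\cD_0)$. As $G$ is \'etale over $Y[1/p]$, the complex $j_!j^{-1}\cD_0$ is the extension by zero of $G|_{(Y\smallsetminus X)[1/p]}$. By proper base change and Lemma~\ref{lem:etale}, its derived pushforward to $\Spec A$ lies in $D^{\geq d+1}$. Hence $\alpha=0$.
\end{proof}

The theorem also bounds the failure of the Lefschetz property for divisors that are merely ample.

\begin{cor}
Let $A$ be an $\Fp$-algebra, and let $X$ be a $0$-ample complete intersection of dimension $d$. Let $q=p^m$ be such that every $\cM_i^q(-cb)$ is ample. Then $q$ kills $\rH^i(Y,X;G)$ for all $i\leq d$ and all commutative finite locally free $A$-groups $G$.
\end{cor}
\begin{proof}
Multiplication by $q$ factors through the iterated relative Frobenius $G\to G^{(q)}$. As in \eqref{eq:frob}, the latter acts through $\RG(Y,V(f_1^q,\dots,f_r^q);G^{(q)})$. This complex lies in $D^{\geq d+1}$ by Theorem~\ref{thm:main}.
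\end{proof}

The next two examples show that the remaining restrictions in Theorem~\ref{thm:main} are needed. In both, $k$ is algebraically closed of characteristic $p>0$.

\begin{example}\label{ex:G}
This is a variant of \cite[Ex.~3.3.7]{CZ}. Let $X\subset Y=\PP^{d+1}_k$ be a hypersurface of any degree $m$, with $d\geq1$. Let $G$ be the kernel of the Frobenius $\cO(m)\to\cO(pm)$ of vector groups. Then $\rH^1(Y,X;G)$ contains the cokernel of the map $k\to\rH^0(Y,\cO((p-1)m))$, $a\mapsto a^pf^{p-1}$, where $f$ is the equation of $X$. This cokernel is non-zero, so no degree works for all $G$.
\end{example}

\begin{example}\label{ex:CM}
Let $Y$ be the projective cone over the $p$-th Veronese embedding of $\PP^d_k$, with $d\geq2$. It is normal and Cohen--Macaulay. The bundle $\cO_Y(1)$ has degree one on a line, so its Kummer class in $\rH^2(Y,\mu_p)$ is non-zero. Away from the vertex, $\cO_Y(1)$ is a $p$-th power. So this class dies on every hypersurface section, of any degree, that misses the vertex.
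\end{example}

\subsection{Non-commutative coefficients}

We use two standard facts about torsors under a finite locally free $A$-group $G$. First, torsors can be glued along a union of two closed subschemes, because finite locally free modules can.

Second, let $Z\subset W$ be a square-zero thickening of $A$-schemes, and let $P\in BG(Z)$. Suppose that the ideal $\cK$ of $Z$ is a module over a closed subscheme $Z^\circ\subset Z$, and that $Z^\circ\to\Spec A$ factors through a field $k$. Then there is a complex $\cV^0\to\cV^1$ of vector bundles, attached to $P|_{Z^\circ}$ and to representations of $G_k$, with the following property. The groups
\begin{equation}\label{eq:obs}
\rH^i(Z^\circ,\cV^\bullet\otimes\cK),\qquad i=2,1,0,
\end{equation}
respectively contain the obstruction to lifting $P$ to $W$, act simply transitively on the isomorphism classes of lifts when lifts exist, and give the automorphisms of a lift. This is \cite[Thm.~1.5]{Ols} for the stack $BG$; see also \cite[VII, \S2.4]{Ill1}. The shape of the complex comes from the smooth presentation $\GL_m/G_k\to BG_k$ attached to an embedding $G_k\subset\GL_m$.

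\begin{thm}\label{thm:noncomm}
Let $G$ be a finite locally free $A$-group, and let $X\subset Y$ be a $cb$-ample complete intersection of dimension $d$. Then $BG(Y)\to BG(X)$ is fully faithful if $d\geq1$ and an equivalence if $d\geq2$.
\end{thm}
\begin{proof}
\emph{Step 1: full faithfulness.} Let $d\geq1$ and $P,P'\in BG(Y)$. Any bundle $\cV$ built from $\cO_P$, $\cO_{P'}$ and $\cO_G$ by duals and tensor products is essentially finite on geometric fibers. So $\rH^0(Y,\cV)\to\rH^0(X,\cV)$ is bijective, by Theorem~\ref{thm:vanishing} and Lemma~\ref{lem:koszul}. A morphism of torsors is a linear map $\cO_{P'}\to\cO_P$ that respects the units, the products and the coactions. Thus it is a section of one such bundle, subject to equations in others. Full faithfulness follows. From now on, let $d\geq2$.

\emph{Step 2: $A=k$ is algebraically closed and $G$ is \'etale.} For $j<r$, the scheme $X_j$ is a projective local complete intersection of pure dimension at least $3$, and $X_{j+1}$ is an ample divisor in it. By \cite[Exp.~XII, Cor.~3.5]{SGA2}, restriction is an equivalence on finite \'etale covers. This also settles algebraically closed fields of characteristic $0$.

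\emph{Step 3: $A=k$ is algebraically closed of characteristic $p$.} We use the notation of Section~\ref{sec:thick}. Consider one of the thickenings in Lemma~\ref{lem:thick}(2), with $Z^\circ=Y$. For any torsor, the bundles $\cV^j$ are essentially finite, so $\cV^j\otimes\cE$ is $pcb$-bounded. By Lemma~\ref{lem:koszul} for $X^{[p]}$, all three groups \eqref{eq:obs} vanish. Together with \eqref{eq:milnor}, this gives equivalences
\[
BG(Y'_m)\simeq BG(Z_m)\simeq BG^{(p)}(Y)\times_{BG^{(p)}(X^{[p]})}BG(X'_m).
\]
Taking the limit over $[m]\in\Delta$ and using fppf descent, we obtain
\begin{equation}\label{eq:cartesian}
BG(Y)\simeq BG^{(p)}(Y)\times_{BG^{(p)}(X^{[p]})}BG(X).
\end{equation}

Let $P\in BG(X)$, and suppose that $F_X^*P$ extends to a $G^{(p)}$-torsor $Q$ on $Y$. Then $Q|_{X^{[p]}}$ and the pullback of $P$ along $F_Y\colon X^{[p]}\to X$ are two lifts of $Q|_X$. For the thickenings in Lemma~\ref{lem:thick}(3), with $Z^\circ=X$, the bundles $\cV^j$ are restrictions of essentially finite bundles on $Y$. So the group \eqref{eq:obs} with $i=1$ vanishes by Lemma~\ref{lem:koszul}, and the two lifts are isomorphic. By \eqref{eq:cartesian}, the torsor $P$ extends to $Y$.

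This argument applies to every finite $k$-group. So it suffices to extend $(F_X^m)^*P$ for one $m$. That torsor is the pushout of $P$ along $G\to G^{(p^m)}$, and this map factors through $\pi_0(G)$ for $m\gg0$. Hence it extends by Step 2.

\emph{Step 4: the general case.} Let $P\in BG(X)$. By a limit argument, we may assume that $A$ is noetherian. Step 1 applies over every $A$-algebra, so extensions of $P$ are unique and descend along faithfully flat ring maps. They also spread out from local rings. By \cite[0$_{\mathrm{III}}$, 10.3.1]{EGA}, we may therefore assume that $(A,\fm)$ is complete local with algebraically closed residue field.

By Steps 2 and 3, the torsor extends over $A/\fm$. An extension over $A/\fm^\nu$ glues with $P$ to a torsor on $Y_{A/\fm^\nu}\cup X_{A/\fm^{\nu+1}}$. The ideal of this union in $Y_{A/\fm^{\nu+1}}$ is $\cJ\otimes_A\fm^\nu/\fm^{\nu+1}$. So the obstruction in \eqref{eq:obs} vanishes, by Theorem~\ref{thm:vanishing} and Lemma~\ref{lem:koszul} on the closed fiber. We get compatible extensions for all $\nu$. Grothendieck's existence theorem algebraizes them, together with their identification with $P$ over $X$.
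\end{proof}

\subsection{Comparison with strongly ample divisors}

Let $k$ be a field. Following \cite[Def.~5.1]{ABM}, a morphism $X\to Y$ of syntomic $k$-schemes is a \emph{Hodge $d$-equivalence} if
\begin{equation}\label{eq:hodge}
\RG(Y,\wedge^sL_{Y/k})\to\RG(X,\wedge^sL_{X/k})\ \text{ is a $(d-s)$-equivalence}
\end{equation}
for all $s\geq0$. A Cartier divisor of dimension $d$ is strongly ample if its inclusion is a Hodge $d$-equivalence and its complement is affine \cite[Def.~2.3.5]{CZ}. The first condition enters \cite[Thm.~1.1.1]{CZ} only for groups of $p$-power order, and there it can be weakened as follows.

\begin{thm}\label{thm:weight-one}
Let $k$ have characteristic $p>0$, and let $X\to Y$ be a morphism of syntomic $k$-schemes that satisfies \eqref{eq:hodge} for $s=0,1$. Then $\RG(Y,X;G)\in D^{\geq d+1}$ for every finite commutative $k$-group $G$ of $p$-power order.
\end{thm}
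\begin{proof}
First let $k$ be algebraically closed. We may assume that $G$ is $\alpha_p$, $\Z/p$ or $\mu_p$. The first two are kernels of isogenies of $\mathbf G_a$, so only $s=0$ is needed. For $\mu_p$, we use the derived Hoobler sequence of Bragg--Olsson \cite[\S1]{BO1}, which in this case rests on a result of Bhatt--Lurie and Scholze. It is a fiber sequence
\[
\RG(\Spec R,\mu_p)[1]\to\mathrm{LZ}\Omega^1_R\to L_{R/\Fp},
\]
functorial in the $\Fp$-algebra $R$. Here $\mathrm{LZ}\Omega^1$ is the left Kan extension of closed one-forms from polynomial algebras. The Cartier isomorphism gives a second functorial fiber sequence
\[
\cone(F\colon R\to R)\to\mathrm{LZ}\Omega^1_R\to L_{R/\Fp}.
\]
Both sequences globalize, and $L_{R/\Fp}=L_{R/k}$ for $k$-algebras $R$. By assumption, the cohomology of the pair $(Y,X)$ lies in $D^{\geq d+1}$ for $\cO$ and in $D^{\geq d}$ for $L$. So it lies in $D^{\geq d}$ for $\mathrm{LZ}\Omega^1$, and hence for $\mu_p[1]$.

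For general $k$, put $K(B)=\RG(Y_B,X_B;G)$. We show by induction on $i\leq d$ that $\rH^i(K(B))=0$ for all finite $k$-algebras $B$. Consider the maps
\[
\rH^i(K(B))\to\rH^i(K(B\otimes\bar k))\to\rH^i(K((B\otimes\bar k)_{\mathrm{red}}))=0.
\]
The first is injective by descent, as in Step 3 of Theorem~\ref{thm:main}. The second is injective as in Step 2 there: the bundles $\Lie S^j(G)$ are trivial, so \eqref{eq:hodge} for $s=0$ replaces Lemma~\ref{lem:koszul}.
\end{proof}

For large $s$, condition \eqref{eq:hodge} can fail for every divisor. This gives a negative answer to the question in \cite[Rmk.~2.3.6]{CZ}.

\begin{example}\label{ex:snc}
Let $d\geq1$, and let $W\to\PP^d_k$ be the $\PP^2$-bundle that compactifies the total space of $\cO(-1)^{\oplus2}$. Let $Y\subset W$ be the union of the closures of the two coordinate line subbundles. This is a simple normal crossings divisor of dimension $d+1$. No effective Cartier divisor $X\subset Y$ is strongly ample.
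\end{example}
\begin{proof}
The singular locus of $Y$ is the zero section $\Sigma\simeq\PP^d_k$. The conormal bundle $\cC$ of $Y$ in $W$ restricts to $\cO(2)$ on $\Sigma$. We have $L_{Y/k}=[\cC\to\Omega^1_W|_Y]$. So for $s\geq d+2$,
\[
(\wedge^sL_{Y/k})[-s]\simeq\cK\otimes\cC^s,
\]
where $\cK$ is the Koszul complex with $\Omega^j_W|_Y\otimes\cC^{-j}$ in degree $j$. This complex is exact away from $\Sigma$. Near $\Sigma$, we have $Y=\{xy=0\}$, and the differential is the wedge product with $y\,dx+x\,dy$. Hence $\cH^0(\cK)=0$, while $y\,dx$ gives a non-zero local section of $\cH^1(\cK)$. As $\cC|_\Sigma$ is ample, for $s\gg0$ we get
\begin{equation}\label{eq:nonzero}
\rH^1(Y,\cK\otimes\cC^s(-X))=\rH^0(Y,\cH^1(\cK)\otimes\cC^s(-X))\neq0.
\end{equation}

Let $\mathcal F_s$ be the fiber of $(\wedge^sL_{Y/k})[-s]\to(\wedge^sL_{X/k})[-s]$. Taking exterior powers of the triangle $\cO_X(-X)\to L_{Y/k}|_X\to L_{X/k}$, we obtain a triangle
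\[
\cK\otimes\cC^s(-X)\to\mathcal F_s\to(\wedge^{s-1}L_{X/k})(-X)[-s].
\]
The last term lies in $D^{\geq1}$, because $X$ is syntomic. So \eqref{eq:nonzero} injects into $\rH^1(Y,\mathcal F_s)$. But \eqref{eq:hodge} would say that $\RG(Y,\mathcal F_s)\in D^{\geq d+1}$.
\end{proof}

\subsection{The Picard scheme and the Brauer group}\label{sec:pic}

We follow the strategy of \cite[\S3.4]{CZ}. It becomes shorter here, because Theorem~\ref{thm:main} holds over every $k$-algebra.

\begin{proof}[Proof of Theorem~\ref{thm:intro-3}]
Let $d\geq2$, let $m\geq1$, and let $B$ be a $k$-algebra. By Theorem~\ref{thm:vanishing} and Lemma~\ref{lem:koszul}, restriction from $Y_B$ to $X_B$ is bijective on $\rH^0(-,\cO)$ and on $\rH^1(-,\cO)$. By Theorem~\ref{thm:main}, it is bijective on $\rH^1(-,\mu_m)$. The Kummer sequence then gives $\Pic(Y_B)[m]\simeq\Pic(X_B)[m]$. After sheafification, we see that $\bPic^\tau_{Y/k}\to\bPic^\tau_{X/k}$ is an isomorphism on all $m$-torsion subgroup schemes. It is also an isomorphism on Lie algebras. By \cite[Lem.~3.4.3]{CZ}, a homomorphism of finite type commutative $k$-groups with these two properties is an isomorphism.

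Now let $d\geq3$. Lemma~\ref{lem:koszul} gives $\rH^i(X_j,\cM_j^{-\nu})=0$ for $i=1,2$, all $\nu>0$ and $1\leq j\leq r$. These are the vanishing hypotheses of Grothendieck's theorem \cite[Exp.~XII, Cor.~3.6]{SGA2} for the ample divisor $X_j$ in the local complete intersection $X_{j-1}$ of dimension at least $4$. So $\Pic(Y)\simeq\Pic(X)$, and likewise over $\bar k$. Since $\bPic/\bPic^\tau$ is \'etale, the first paragraph now gives $\bPic_{Y/k}\simeq\bPic_{X/k}$. The last assertion follows from Theorem~\ref{thm:main} and the exact sequences
\[
0\to\Pic(-)/m\to\rH^2(-,\mu_m)\to\rH^2(-,\Gm)[m]\to0.\qedhere
\]
\end{proof}

\end{document}
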